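\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}{\begin{trivlist}\item[]{\em Proof}. }{\hfill$///$\end{trivlist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\gh}{\mathfrak h}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\title{Curvature actions between Spin$(n)$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit bases for the actions of the Riemann tensor, and of
all its covariant derivatives, from one irreducible tensor-spinor bundle to
another. For the Weyl tensor we give the number of actions in closed form,
answering a question of Bennett and Branson. When the two bundles coincide,
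a single product formula counts the actions for every order of
differentiation.
\end{abstract}

\section{Introduction}

Let $\cV(\la)$ and $\cV(\ka)$ be the bundles over an $n$-dimensional
Riemannian spin manifold which are associated to irreducible
Spin$(n)$-modules $V(\la)$ and $V(\ka)$. An {\em action} of tensors of type
$U$ from the first bundle to the second is an element of
$\Hom_{\gso(n)}(U\otimes V(\la),V(\ka))$. We write $\cM_\ka(U\otimes V(\la))$
for the dimension of this space. The Weyl tensor $C$ has type $\cC=V(2,2)$.
For instance,
$$
\varphi_a\mapsto C_{abc}{}^d\varphi_d
$$
is an action from $\cV(1)$ to $\cV(2,1)$. Up to terms nonlinear in lower
derivatives, the irreducible parts of $\nabla^kR$ have two-row types $V(p,q)$,
the highest being the part $V(k+2,2)$ of $\nabla^kC$ \cite{Str}.

Bennett and Branson \cite{BB} counted the actions of $\cC$ when $\ka=\la$.
They asked for the count when $\ka\ne\la$, which is the case that arises when
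two generalized gradients are composed. We extend their result in three
directions.
\begin{itemize}
\item For all $p,q,\la,\ka$ we give a {\em basis} of the actions of $V(p,q)$.
Each basis element is one contraction with a product of symbols of gradients
(Theorem \ref{basis}).
\item We answer their question by a five-line table, valid for all
$\ka\neq\la$ and all $n\ge5$ (Theorem \ref{table}).
\item For $\ka=\la$ we count the actions of all $V(p,q)$ by one product
formula, and decide exactly when an action exists (Theorems \ref{product}
and \ref{exist}). The count of \cite{BB} is one coefficient of this product.
\end{itemize}

Particular curvature actions occur in the Weitzenb\"ock formulas of
\cite{BH,Ho,SW}. Fox \cite{Fox} has pointed out the need for a basis of all
Weyl actions, and not only their number. Any individual multiplicity can be
found by the general rules of \cite{PRV,Li1,Na}, and canonical bases
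\cite{Lu1} give abstract bases of multiplicity spaces. We use this theory.
In particular, the set which indexes our basis is Littelmann's. The new point
in Theorem \ref{basis} is that the corresponding products of symbols stay
independent on $V(p,q)$.

\section{Some representation-theoretic facts}

Let $n\ge5$ and $\ell=[n/2]$; the case $n=4$ is settled in Section
\ref{examples}. All modules are complex. Weights are integral or half-integral
$\ell$-tuples, with terminal zeros omitted. The simple roots are
$\al_i=e_i-e_{i+1}$ for $i<\ell$, together with $\al_\ell=e_{\ell-1}+e_\ell$
for $n$ even and $\al_\ell=e_\ell$ for $n$ odd. We write $E_i,F_i$ for the
Chevalley generators, $\gh$ for the Cartan subalgebra, $\rho$ for half the
sum of the positive roots, and
$$
D_i(\la)=2(\la,\al_i)/(\al_i,\al_i),\qquad |\mu|_1=\textstyle\sum_j|\mu_j|.
$$
The relation $\mu\le\nu$ means that $\nu-\mu$ is a sum of positive roots.
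Let $\psi_\la$ be a unit highest weight vector of $V(\la)$.

The weights of $T=V(1)=\mathbb C^n$ will be called {\em letters}. They are
$$
e_1>\dots>e_\ell>0>-e_\ell>\dots>-e_1,
$$
except that for $n$ even, $0$ is absent and $\pm e_\ell$ are incomparable.
Choose weight vectors $v_a\in T$ with $(v_a,v_b)=\delta_{a,-b}$ and
$\bar v_a=v_{-a}$.

By \cite{Feg}, $T\otimes V(\nu)$ is the multiplicity-free sum of those
$V(\nu+a)$ for which $\nu+a$ is dominant, the letter $a=0$ being allowed only
if $\nu_\ell>0$. Projection onto a summand defines
$$
\ga_a(v):V(\nu)\to V(\nu+a),\qquad v\in T,
$$
the symbol of a {\em generalized gradient}. A word $w=a_1\cdots a_d$ {\em leads
from $\la$ to $\ka$} if its letters sum to $\ka-\la$ and, starting at $\la$,
each step is allowed by this rule. It then defines an action of
$T^{\otimes d}$:
$$
\ga_w(x_1\otimes\dots\otimes x_d)=\ga_{a_d}(x_d)\cdots\ga_{a_1}(x_1).
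$$

The {\em leading coefficient} of an action $\Phi$ of $U$ is the functional
$[\Phi](x)=\langle\Phi(x)\psi_\la,\psi_\ka\rangle$ on the weight space
$U_{\ka-\la}$. It is nonzero if $\Phi\ne0$, because $U\otimes\psi_\la$ generates
$U\otimes V(\la)$ under the $F_i$. The formula of \cite{PRV} states that
\begin{equation}\label{prv}
\cM_\ka(U\otimes V(\la))=
\dim\{f\in U_{\ka-\la}\mid E_i^{D_i(\la)+1}f=0\ \text{for all }i\}.
\end{equation}
By $\mathfrak{sl}(2)$ theory, the $i$th condition is equivalent to
$F_i^{D_i(\ka)+1}f=0$.

We also need three facts on crystals, with the tensor product convention of
\cite{KN}. Let $\sigma=\sigma_1+\dots+\sigma_k$ be a sum of dominant weights.
Regard $V(\sigma)$ as the top summand of $\bigotimes V(\sigma_j)$, and its crystal
$B(\sigma)$ as the top component of $\bigotimes B(\sigma_j)$. The {\em route} of
$b=b_1\otimes\dots\otimes b_k$, or of a tensor product of weight vectors, is the
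sequence of partial sums of the weights of its factors. One route is {\em
higher} than another if its entry is greater at the last place where they
differ. This is a partial order.
\begin{itemize}
\item[(A)] $\cM_\ka(V(\sigma)\otimes V(\la))$ is the number of $b\in B(\sigma)$ of
weight $\ka-\la$ such that
$\varepsilon_i(b_j)\le D_i(\la+\wt b_1+\dots+\wt b_{j-1})$ for all $i,j$
\cite{Li1,Na}.
\item[(B)] Realize $b_j$ as a Lakshmibai--Seshadri path, with directions in the
Weyl orbit of $\sigma_j$. Then $b\in B(\sigma)$ if and only if the successive
directions of $b_1,\dots,b_k$ lift to a weakly decreasing chain in the Bruhat
order of the Weyl group \cite[Theorem 10.1]{Li2}.
\item[(C)] For $b\in B(\sigma)$, there is a vector $x_b\in V(\sigma)$ which is the
tensor product of the canonical basis vectors of $b_1,\dots,b_k$, plus tensors
with higher routes. This is \cite[27.1.7, 27.3.2, 27.3.6]{Lu1}, with the
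quantum parameter set to $1$ and the order of the factors reversed.
\end{itemize}

\section{Computation of a basis}

Realize $V(p,q)$, for integers $p\ge q\ge0$, as the top summand of
$T^{\otimes(p-q)}\otimes(\Lambda^2T)^{\otimes q}\subset T^{\otimes(p+q)}$. For
$V(k+2,2)$ this is the index order of $\nabla_{i_1}\cdots\nabla_{i_k}C_{abcd}$.

Put $g_i=-e_i$, except that $g_\ell=0$ for $n$ odd and $g_{\ell-1}=e_\ell$ for
$n$ even. Put $\beta_i=\al_i$ for $i<\ell$, and $\beta_\ell=e_{\ell-1}+e_\ell$.
A {\em syllable} $S$ is one of the following two-letter words. To each we
attach two long roots $S^\pm$.
$$
\begin{array}{|l|c|c|c|}\hline
\text{syllable }S&\text{weight}&S^-&S^+\\\hline
ab,\ \text{with }a>b\text{ and }a,\,b,\,a+b\ne0&a+b&a+b&a+b\\\hline
e_j\,0\ \text{ or }\ 0\,(-e_j)\quad(n\text{ odd})&\pm e_j&\pm e_j-e_{j'}&\pm e_j+e_{j'}\\\hline
g_i\,(-g_i),\ 1\le i\le\ell&0&-\beta_i&\beta_i\\\hline
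\end{array}
$$
Here $j'$ is the largest index other than $j$.

Let $\preceq$ be the Bruhat order on long roots, with $e_1+e_2$ greatest.
Explicitly \cite{Pr}, if $a>b$ and $c>d$, then $a+b\preceq c+d$ means $a\le c$
and $b\le d$, except that for $n$ even, $-\al_{\ell-1}\not\preceq\al_\ell$ and
$-\al_\ell\not\preceq\al_{\ell-1}$. A word $a_1\cdots a_{p-q}S_1\cdots S_q$ is
{\em standard of type $(p,q)$} if
\begin{itemize}
\item $a_1\le\dots\le a_{p-q}$, and at most one $a_j$ is $0$;
\item $S_j^+\preceq S_{j+1}^-$ for $j<q$;
\item when $p>q>0$, $a_{p-q}$ is at most the greater of the two letters whose
sum is $S_1^-$.
\end{itemize}

\begin{Theorem}\label{basis}
As $w$ runs over the standard words of type $(p,q)$ which lead from $\la$ to
$\ka$, the restrictions of the $\ga_w$ to $V(p,q)$ form a basis of
$\Hom_{\gso(n)}(V(p,q)\otimes V(\la),V(\ka))$.
\end{Theorem}

\begin{Proof}
We first check that the number of words is right. The crystal of $T$ is the set
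of letters. A nonzero letter is a straight path, and $0$ has directions
$-e_\ell,e_\ell$. The crystal of $\Lambda^2T$ has one element for each root, and
elements $h_1,\dots,h_\ell$ of weight $0$ with $\varepsilon_j(h_i)=\delta_{ij}$. Up
to scale, its canonical basis consists of the root vectors and the simple
coroots \cite{Lu2}. Match a root with the syllable of that weight, and $h_i$
with $g_i(-g_i)$.

The path matched with $S$ spends half its time in direction $S^-$ and then half
in direction $S^+$. For long roots this is clear. The other paths are found by
applying the root operator $f_i$ to a long $\al_i$ and, for $n$ odd, $f_\ell$ to
$\pm e_j+e_\ell$, continuing with $f_{\ell-1},f_\ell,f_\ell$ in the case of
$e_{\ell-1}+e_\ell$.

A Weyl group element taking $e_1+e_2$ to $a+b$, with $a>b$, takes $e_1$ to $a$
or $b$, and the minimal such element takes $e_1$ to $a$. So a chain as in (B)
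forces the word to be standard. Conversely, for a standard word, maximal lifts
of the directions of the $a_j$ and minimal lifts of the $S_j^\pm$ form such a
chain. Thus the standard words are the elements of $B(p,q)$.

The inequalities in (A) say exactly that each step is allowed. For letters
this is the selection rule. A syllable $ab$ of nonzero weight is the element
$a\otimes b$ of the component $B(1,1)\subset B(1)\otimes B(1)$ \cite{KN}, so the
same holds for it. Finally, $\varepsilon_j(g_i)=\varepsilon_j(h_i)$, and an allowed
step can always be reversed. Hence the words in the theorem number
$\cM_\ka(V(p,q)\otimes V(\la))$.

It remains to show that the square matrix $[\ga_w](x_{w'})$ indexed by these
words is invertible. On a tensor product of weight vectors, $[\ga_w]$ vanishes
unless each partial sum of weights is at most the corresponding one for $w$.
Otherwise some intermediate vector would have a weight not below the highest
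weight of its module. When all partial sums agree, the value is the product of
the leading coefficients of the letters and syllables. (The same observation
underlies the triangularity of fusion operators \cite{EV}.) By (C), our matrix
is therefore block triangular, with one diagonal block for each route.

A standard word has at most one syllable of weight $0$, since such a syllable
has $S^-$ negative and $S^+$ positive. All its other constituents are determined
by the route. So it suffices to prove the following, for steps starting at any
$\nu$:
\begin{itemize}
\item[(i)] an allowed syllable $ab$ of nonzero weight does not vanish on
$\Lambda^2T$;
\item[(ii)] the matrix $[\ga_{g_i(-g_i)}](\al_j)$, indexed by the allowed
syllables of weight $0$, has nonzero principal minors.
\end{itemize}

For (i), number the factors of $V(\nu)\otimes T\otimes T$ as $0,1,2$. Let
$2\Omega_{ij}$ be the Casimir operator of factors $i,j$ together, minus their
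separate Casimir operators. With $\ga=\ga_{ab}$, and since $(a,b)=0$, we have
$$
\ga\,\Omega_{01}=\omega_a\ga,\qquad \ga\,(\Omega_{02}+\Omega_{12})=\omega_b\ga,
\qquad \omega_c:=(\nu+\rho,c)+\tfrac12\big((c,c)-n+1\big).
$$
Suppose $\ga$ vanishes on $\Lambda^2T$. As $a+b\ne0$, it then factors through the
trace-free symmetric tensors $S_0^2T$. Hence $\ga\,\Omega_{02}=\omega_a\ga$ and
$\ga\,\Omega_{12}=\ga$, so $\omega_b-\omega_a=1$. But $(\nu+\rho,a-b)>0$ gives
$\omega_b-\omega_a<\frac12$, a contradiction.

For (ii), let $g=g_i$. By multiplicity one, $\ga_{-g}(v)$ is a nonzero constant
times $\ga_g(\bar v)^*$. Identify $e_j\in\gh$ with $v_{e_j}\wedge v_{-e_j}$. Up to
a nonzero factor, row $i$ of the matrix is then $(\xi_i,\al_j)$, where
$$
\xi_i=\sum_cP_i(c)\,c,\qquad P_i(c)=\|\ga_g(v_c)\psi_\nu\|^2 .
$$
We have $P_i(c)>0$ if and only if $c\le g$. Indeed, if $c\not\le g$, then $\nu+c$
is not a weight of $V(\nu+g)$. If $c\le g$, a product of raising operators
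carries $\ga_g(v_c)\psi_\nu$ to a nonzero multiple of $\ga_g(v_g)\psi_\nu\neq0$.

It follows that the matrix is lower triangular with negative diagonal, apart
from its last $2\times2$ diagonal block when $n$ is even. That block is
$$
\begin{pmatrix}-P-P'&P-P'\\ Q-Q'&-Q-Q'\end{pmatrix},
$$
where $P=P_{\ell-1}(e_\ell)$, $P'=P_{\ell-1}(-e_{\ell-1})$, $Q=P_\ell(-e_\ell)$ and
$Q'=P_\ell(-e_{\ell-1})$ are positive. It is strictly diagonally dominant,
which proves (ii).
\end{Proof}

In the setting of \cite{BB} the basis is especially simple. If $\beta$ is a root
and $V(\la-\beta)$ occurs in $\Lambda^2T\otimes V(\la)$, it occurs once. Write
$\Gamma^\beta_{ij}:V(\la)\to V(\la-\beta)$ for the components of the projection
in an orthonormal frame.

\begin{Theorem}\label{endo}
The maps
$$
C\longmapsto C^{ijkl}\,(\Gamma^\beta_{ij})^*\,\Gamma^\beta_{kl},
$$
for the positive roots $\beta\ne e_\ell$ with
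$V(\la-\beta)\subset\Lambda^2T\otimes V(\la)$, form a basis of the Weyl actions on
$V(\la)$.
\end{Theorem}

\begin{Proof}
Let $S_1S_2$ have weight $0$. If the weight of $S_1$ is zero or positive, then
$S_1^+$ is positive and $S_2^-$ is negative, so the word is not standard.
Otherwise the weights are $-\beta,\beta$ with $\beta$ positive, and
$S_1^+=-S_2^-$. The word is then standard exactly when $S_2^-$ is positive,
that is, when $\beta\ne e_\ell$. By (i) and multiplicity one, the two syllables
act on $\Lambda^2T$ as nonzero multiples of $\Gamma^\beta$ and its adjoint.
\end{Proof}

\section{Closed expressions for the Weyl tensor}

Let $\mu=\ka-\la\ne0$. There is no Weyl action unless $\mu$ is a weight of $\cC$.
By \cite[Theorem 1]{BB}, the nonzero weights are those in the first column of
the table below, with the multiplicities shown. In each line the letters are
distinct and mutually orthogonal, doubled letters are nonzero, and undoubled
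letters are listed in decreasing order.

Put $\zeta=1$ if one of these letters is $0$, and $\zeta=0$ otherwise. Let
$$
m_i=\min(D_i(\la),D_i(\ka)),\qquad m=\#\{i\mid m_i>0\}.
$$
Put $\theta_{ab}=1$ if $a-b$ is a simple root $\al_i$ with $m_i=0$, and
$\theta_{ab}=0$ otherwise. Finally, let $L$ be the list of the integer parts of
those $|\la_j|$ for which $\la_j=\ka_j$, followed by an extra $0$ if $n$ is odd.
Let $r$ be the number of distinct values in $L$.

\begin{Theorem}\label{table}
If $\zeta=1$ and $\la_\ell=\ka_\ell=0$, then $\cM_\ka(\cC\otimes V(\la))=0$. In all
other cases the number of Weyl actions is as follows.
$$
\begin{array}{|l|c|l|}\hline
\mu=\ka-\la&\dim\cC_\mu&\cM_\ka(\cC\otimes V(\la))\\\hline
2a+2b&1&1\\\hline
2a+b+c&1&1-\theta_{bc}\\\hline
a+b+c+d&2&2-\theta_{bc}-\max(\theta_{ab},\theta_{cd})\\\hline
2a&[(n-3)/2]&r-1\\\hline
a+b&n-3&m+(1-\theta_{ab})(r-1-\zeta)\\\hline
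\end{array}
$$
\end{Theorem}

\begin{Proof}
We use (\ref{prv}). In the exceptional case $\mu$ is orthogonal to $e_\ell$, so
$E_\ell:\cC_\mu\to\cC_{\mu+e_\ell}$ is onto. The two weights lie on the same line
of the table, so $E_\ell$ is injective, and the multiplicity is $0$. We exclude
this case from now on.

The algebra $\bigoplus_qV(q,q)$ is the coordinate ring of the orbit of highest
weight vectors in $\Lambda^2T$, and so has no zero divisors. It is generated by
the $X_{ab}=v_a\wedge v_b$, and its quadratic part is $\cC$. In it,
\begin{equation}\label{rels}
X_{ab}X_{cd}-X_{ac}X_{bd}+X_{ad}X_{bc}=0,\qquad \sum_cX_{ac}X_{b,-c}=0 .
\end{equation}
Up to scale, the root vector for $x-y$ acts as the derivation given by
$v_y\mapsto v_x$, $v_{-x}\mapsto-v_{-y}$.

\medskip
{\em The first three lines.} The $i$th condition in (\ref{prv}) is empty unless
both $\mu+(D_i(\la)+1)\al_i$ and $\mu-(D_i(\ka)+1)\al_i$ are weights. All weights
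$\nu$ of $\cC$ have $|\nu|_1\le4$ and $|\nu_j|\le2$. So a nonempty condition
requires $\al_i=x-y$ for two undoubled letters of $\mu$, necessarily consecutive
ones, with $\theta_{xy}=1$. It then says that $f$ vanishes when the indices $x$
and $y$ are identified. (Use $E_i$ if $x\ne0$, and $F_i$ if $x=0$.)

In the first line there is thus no condition. In the second, $\cC_\mu$ is spanned
by $X_{ab}X_{ac}$, which does not vanish when $b$ and $c$ are identified. In the
third, the condition for $ab$ or for $cd$ cuts $\cC_\mu$ down to the line through
$X_{ab}X_{cd}$, and that for $bc$ cuts it down to the different line through
$X_{ad}X_{bc}$.

\medskip
{\em The fourth line.} To prepare for the fifth line as well, write $\mu=a+b$,
allowing $b=a$. Let $T'$ be spanned by the $v_c$ with $c\ne\pm a,\pm b$, and define
the $\gso(T')$-map
$$
Y_{ab}:S^2T'\to\cC,\qquad v_cv_d\mapsto X_{ac}X_{bd}+X_{ad}X_{bc}.
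$$
Let $Z$ be the zero weight space of $S^2_0T'$. Its elements are
$\varphi=\sum\varphi_cv_cv_{-c}$ with $\varphi_c=\varphi_{-c}$ and $\sum\varphi_c=0$.
The monomials of weight $\mu$ are the $X_{ab}X_{c,-c}$ and $X_{ac}X_{b,-c}$. So
(\ref{rels}) and a count of dimensions give
\begin{equation}\label{split}
\cC_{2a}=Y_{aa}(Z),\qquad \cC_{a+b}=X_{ab}\,\gh\oplus Y_{ab}(Z)\quad(a\ne b),
\end{equation}
with $Y_{ab}$ injective on $Z$. If $\dim T'\ge3$, it is then injective on the
irreducible module $S_0^2T'$.

Call $i$ {\em inner} if $E_i\in\gso(T')$. Let $Z^\la\subset Z$ be the common
kernel of the $E_i^{D_i(\la)+1}$ for inner $i$. An inner long root $e_j\pm e_{j+1}$
imposes $\varphi_{e_j}=\varphi_{e_{j+1}}$ if $D_i(\la)=0$. An inner short root imposes
$\varphi_{e_\ell}=\varphi_0$ if $\la_\ell<1$. There are no other conditions.

By dominance of $\la$ and $\ka$, every entry between two unchanged entries of
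equal absolute value is unchanged. For $n$ odd, so is every entry after an
unchanged entry less than $1$. Hence the conditions equate exactly those
coefficients of $\varphi$ which belong to equal members of $L$, with $\varphi_0$
belonging to the extra $0$. When $\zeta=1$ the coefficient $\varphi_0$ is absent.
Therefore
\begin{equation}\label{Zdim}
\dim Z^\la=r-1-\zeta+\eta,
\end{equation}
where $\eta=1$ if $\zeta=1$ and $\la_\ell=\ka_\ell=\frac12$, and $\eta=0$ otherwise.

For $\mu=2a$ and $i$ not inner, one of $\mu\pm\al_i$ has an entry $\pm3$, so the
$i$th condition is empty. The fourth line now follows from (\ref{split}) and
(\ref{Zdim}).

\medskip
{\em The fifth line.} Since $\cC$ is self-dual, we may exchange $\la$ and $\ka$,
and so assume that the root $\mu$ is positive. Write
$f=X_{ab}h+Y_{ab}(\varphi)$, and use the numbers $\al_i(h)$ as coordinates on
$\gh$. There are three kinds of index $i$.

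Suppose $i$ is inner. Then $E_i^{D_i(\la)+1}$ carries the two terms of $f$ into
$X_{ab}\Lambda^2T'$ and $Y_{ab}(S_0^2T')$, which have no common
$\gso(T')$-constituent. So the condition splits into the one already imposed on
$\varphi$ and, if $m_i=0$, the equation $\al_i(h)=0$.

Suppose $\al_i=a-b$. The condition is empty if $m_i>0$. If $m_i=0$, it reads
$$
E_if=Y_{aa}\big(\varphi+k\,\al_i(h)\,v_bv_{-b}\big)=0
$$
for a constant $k\ne0$. By (\ref{rels}) and (\ref{split}), the argument of
$Y_{aa}$ must be a multiple of the metric. As $\varphi$ is trace-free on $T'$, this
means $\varphi=0$ and $\al_i(h)=0$.

For any other $i$, let $j\ge0$ be maximal such that $\mu+j\al_i$ is a root. Then
$D_i(\la)-j=m_i$, except that $D_i(\la)-j=m_i-1$ when $\zeta=1$ and $i=\ell$. The
weight $\mu+(j+1)\al_i$ lies on one of the first two lines of the table, and
$\mu+(j+2)\al_i$ is not a weight. So the condition is empty if $D_i(\la)>j$, and
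is a single linear equation if $D_i(\la)=j$. Since
$$
E_i^{j+1}(X_{ab}h)=(j+1)(E_i^jX_{ab})(E_ih),
$$
this equation expresses $\al_i(h)$ in terms of $\varphi$.

Thus $\varphi$ ranges over $Z^\la$ if $\theta_{ab}=0$, and vanishes otherwise. For
each such $\varphi$, exactly $m-\eta$ coordinates of $h$ are free. As $\eta=1$
forces $\theta_{ab}=0$, the fifth line follows from (\ref{Zdim}).
\end{Proof}

\section{Actions of derivatives of the curvature}

Now take $\ka=\la$, and let $p$ and $q$ vary. Put $\tau=tu$, and let
$$
\chi_{p,q}=\tau^q(t^{p-q}+t^{p-q-1}u+\dots+u^{p-q})
$$
be the Schur polynomials in $t,u$. Write $y^\la=\prod_iy_i^{D_i(\la)}$, and form
$$
G=\sum_\la\ \sum_{p\ge q\ge0}\cM_\la(V(p,q)\otimes V(\la))\,\chi_{p,q}\,y^\la .
$$
The multiplicity is recovered as the coefficient of $t^pu^qy^\la$ in $(1-u/t)G$.

Let $N=[(n-1)/2]$, and $z_j=y^{e_1+\dots+e_j}$ for $0\le j\le N$. Thus $z_0=1$ and
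$z_j=y_j$ for $0<j<N$, while $z_N$ is $y_{\ell-1}y_\ell$ for $n$ even and $y_\ell^2$
for $n$ odd. Set
$$
\Psi(z)=\frac{1+\tau z}{(1-t^2z)(1-u^2z)}=\sum_{k\ge0}\chi_{2k,0}\,z^k .
$$

\begin{Theorem}\label{product}
Let $\Theta=\Psi(z_N)$ for $n$ even, and $\Theta=(1-ty_\ell)^{-1}(1-uy_\ell)^{-1}$
for $n$ odd. Then
$$
G=\Theta\;\prod_{i=1}^\ell\frac1{(1-y_i)(1-\tau y_i)}\;
\prod_{j=1}^{N-1}\frac{\Psi(z_j)}{1-\tau^2z_j}\;
\prod_{j=1}^N(1-\tau^2z_{j-1}z_j).
$$
\end{Theorem}

\begin{Proof}
Let $H_{\la\nu}(t)=\sum_k\cM_\nu(V(k)\otimes V(\la))t^k$, and write
$\{k\}_x=1+x+\dots+x^k$, with $\{k\}_x=0$ for $k<0$. For $\nu-\la$ integral, put
$$
k_j=\min(\la_j,\nu_j)-\max(|\la_{j+1}|,|\nu_{j+1}|)\quad(j<\ell).
$$
Put $k_\ell=2\min(\la_\ell,\nu_\ell)$ for $n$ odd, and $k_\ell=0$ for $n$ even. The
orthogonal Pieri rule (compare \cite{Ok}) takes the form
\begin{equation}\label{pieri}
H_{\la\nu}(t)=t^{|\nu-\la|_1}\,\{k_\ell\}_t\prod_{j<\ell}\{k_j\}_{t^2}.
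\end{equation}
To see this from Theorem \ref{basis}, note that a standard word of type $(k,0)$
lowers the entries from first to last, and then raises them from last to first.
For $j<\ell$, the lowest value of the $j$th entry can be anything from
$\max(|\la_{j+1}|,|\nu_{j+1}|)$ to $\min(\la_j,\nu_j)$. For $n$ even, the last entry
moves monotonically. For $n$ odd, its descent and the optional letter $0$
supply each extra length $0,\dots,k_\ell$ once.

Separation of variables for polynomials in two vectors \cite[Section 5.6]{GW}
gives the identity of characters
$$
\sum_{p\ge q}V(p,q)\,\chi_{p,q}=(1-\tau)\sum_kV(k)t^k\,\sum_kV(k)u^k .
$$
Since $H$ is symmetric in $\la$ and $\nu$,
\begin{equation}\label{conv}
G=(1-\tau)\sum_{\la,\nu}H_{\la\nu}(t)H_{\la\nu}(u)\,y^\la .
\end{equation}

We choose variables in which this sum factors. Let $\delta=\nu-\la$, and write
$x^\pm=\max(\pm x,0)$. For $j<N$ we have
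$D_j(\la)=k_j+\delta_j^-+\delta_{j+1}^+$. We shall use the elementary sums
\begin{align*}
I_j&:=\sum_{\delta_j\in\mathbb Z}\tau^{|\delta_j|}z_{j-1}^{\delta_j^+}z_j^{\delta_j^-}
=\frac{1-\tau^2z_{j-1}z_j}{(1-\tau z_{j-1})(1-\tau z_j)},\\
K(z;x,x')&:=\sum_{k\ge0}\{k\}_x\{k\}_{x'}z^k
=\frac{1-xx'z^2}{(1-z)(1-xz)(1-x'z)(1-xx'z)}.
\end{align*}

For $n$ odd, $D_\ell(\la)=k_\ell+2\delta_\ell^-$. The nonzero terms of (\ref{conv})
are parameterized freely by the integers $\delta_j$ and $k_j\ge0$. Hence
$$
G=(1-\tau)\,K(y_\ell;t,u)\prod_{j=1}^NI_j\prod_{j=1}^{N-1}K(z_j;t^2,u^2).
$$

For $n$ even, use $\delta_j$ and $k_j\ge0$ for $j\le N$, together with the
independent integers $A=\la_\ell+\nu_\ell$ and $B=\la_\ell-\nu_\ell$. Since
$2\max(|\la_\ell|,|\nu_\ell|)=|A|+|B|$,
$$
D_{\ell-1}(\la)=k_N+\delta_N^-+A^-+B^-,\qquad D_\ell(\la)=k_N+\delta_N^-+A^++B^+ .
$$
The sum over $B$ carries the weight $\tau^{|B|}$, so
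$$
G=\frac{(1-\tau)(1-z_N)(1-\tau^2z_N)}{\prod_{i=\ell-1}^\ell(1-y_i)(1-\tau y_i)}
\prod_{j=1}^NI_j\,K(z_j;t^2,u^2).
$$
In both cases, substituting
$K(z;t^2,u^2)=(1-\tau z)\Psi(z)/\big((1-z)(1-\tau^2z)\big)$ gives the theorem.
\end{Proof}

Dividing $G$ by $(1-t^2)(1-\tau)(1-u^2)$ restores the traces. The coefficient of
$\chi_{k+2,2}$ in the quotient therefore counts the actions of the whole of
$\nabla^kR$.

As an illustration, the coefficient of $\chi_{2,2}$ in $G\prod(1-y_i)$ is
$$
\sum_{i\le j}y_iy_j+\sum_{1\le i<j\le N}z_iz_j+\sum_{j=1}^Nz_{j-1}(1-z_j)-1 .
$$
To get the multiplicity, we count with signs the monomials here which divide
$y^\la$. For $j\ge1$, $z_j$ divides $y^\la$ exactly when $L_j>L_{j+1}$. So if $s$ is
the number of repeated values in $L$, and $m'=\#\{i\mid D_i(\la)\ge2\}$, then in
either parity
\begin{equation}\label{diag}
\cM_\la(\cC\otimes V(\la))=\binom m2+m'+\binom{r-1}2+s-1 .
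\end{equation}

This agrees with Theorems 5 and 7 of the arXiv version of \cite{BB}, with one
exception. For $n$ even and $(\la_{\ell-1},\la_\ell)=(1,0)$, the value stated there
is too large by $1$. In that case $\la+\rho$ ends in $(2,0)$, and subtracting
$2e_{\ell-1}+2e_\ell$ gives $(0,-2)$, which contributes a further $-1$ to the
Brauer--Kostant sum. For example, there is only one Weyl action on two-forms
in dimension $6$.

The product also tells us when there is any action at all.

\begin{Theorem}\label{exist}
$V(p,q)$ acts nontrivially on $V(\la)$ if and only if
$$
p\le2\la_1,\qquad p+q\le2(\la_1+\la_2),
$$
and in addition
$$
\begin{array}{ll}
p-q\text{ is even and at most }2(\la_1-|\la_\ell|),\qquad&n\text{ even},\\
p-q\text{ is even or }\la_\ell>0,&n\text{ odd}.
\end{array}
$$
\end{Theorem}

\begin{Proof}
If there is an action, then $(p,q)$ is a weight of $V(\la)\otimes V(\la)^*$, which
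gives the first two inequalities. For $n$ even, $t$ and $u$ enter $G$ only through
$\tau$, $t^2z_j$ and $u^2z_j$ with $j\ge1$. So $p-q=2k$, and $y^\la$ is divisible by
a product of $k$ such $z_j$. This gives $\la_1-k\ge|\la_\ell|$. For $n$ odd, each
term of odd degree in $t,u$ contains $y_\ell$.

For the converse, recall that the triples of highest weights with nonzero
multiplicity are closed under addition \cite{Ku}. Write $\la$ as a sum of
$A_1=\la_1-\la_2$ copies of $e_1$, of $A_2=\la_2-|\la_\ell|$ weights
$e_1+\dots+e_j$ with $1<j<\ell$, and of $A_3=2|\la_\ell|$ spinor weights. The types
$(0,0)$ and $(1,1)$ act on all these summands. In addition, $(2,0)$ acts on the
first two kinds, $(2,2)$ on the second, and $(1,0)$ on the third if $n$ is odd.

If $p-q=2k$, the first two inequalities read
$$
q\le\min(2A_1+2A_2+A_3-2k,\ A_1+2A_2+A_3-k).
$$
Assign $(2,0)$ to $k$ summands, exhausting the first kind before using the
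second. If $k>A_1+A_2$, so that $n$ is odd, make up the deficit by assigning
$(1,0)$ to $2(k-A_1-A_2)$ spinor summands. Using $(0,0)$, $(1,1)$ and $(2,2)$ on the
remaining summands, we reach every $q$ up to the displayed bound.

If $p-q$ is odd, subtract $(1,0)$ from $(p,q)$ and one spinor weight from $\la$.
The inequalities persist because $2(\la_1+\la_2)$ is even, and we are back in the
previous case.
\end{Proof}

\section{Some explicit examples}\label{examples}

On $k$-forms with $2\le k<n/2$, the only root in Theorem \ref{endo} is
$e_{k-1}+e_k$. The action removes two indices and restores them, and is the Weyl
term of the classical Weitzenb\"ock formula. On trace-free symmetric $p$-tensors
with $p\ge2$, the only root is $e_1-e_2$. Setting $y_i=0$ for $i>1$ in Theorem
\ref{product} shows, more generally, that $V(k+2,2)$ acts on these tensors
exactly when $k$ is even and $k\le2p-4$, and then in only one way.

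For real $C$, each endomorphism in Theorem \ref{endo} is self-adjoint. If $\la$ is
integral and $n\not\equiv2\pmod4$, all the modules involved have real forms, so
every Weyl action on $V(\la)$ is symmetric. The theorem then also gives a basis
of the SO$(n)$-equivariant quadratic maps $V(\la)\to\cC$, the kind of map needed
in \cite{Fox}.

Suppose $\ka-\la=a+b$ with $\theta_{ab}=1$. By (\ref{pieri}), $V(2)$ does not act
from $V(\la)$ to $V(\ka)$. As observed in \cite{BB}, a composition of two gradients
between these bundles is then a Weyl action. By Theorem \ref{table}, the space of
such actions has dimension $m$, the number of nodes of the Dynkin diagram at which
both $\la$ and $\ka$ are nonzero. From $k$-forms to $(k+2)$-forms, with
$k+2\le\ell$, we get $m=0$, in accordance with $d^2=0$. From spinors to
$V(\frac32,\frac32,\frac12,\dots,\frac12)$ we get $m=1$. In terms of Clifford
matrices, the action is $\psi\mapsto C_{ijkl}\ga^k\ga^l\psi$.

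The table can be tested against dimensions. For $n=5$ and $\la=(1,1)$, it gives,
together with (\ref{diag}), one action for each of
$$
\ka=(3,3),\ (3,2),\ (3,1),\ (2,2),\ (2,1),\ (1,1),
$$
and no others. Indeed $84+105+81+35+35+10=35\cdot10$.

When $n=4$, the Lie algebra is a sum of two copies of $\mathfrak{sl}(2)$, and the
Clebsch--Gordan rule answers all our counting questions. For $p\ge|q|$, the
module $V(p,q)$ acts from $V(\la)$ to $V(\ka)$ in at most one way. It does act
exactly when, for each sign, the integers $p\pm q$, $\la_1\pm\la_2$ and
$\ka_1\pm\ka_2$ have even sum and satisfy the triangle inequalities.

\section{Epilogue}

For derivatives of the curvature between different bundles, Theorem \ref{basis}
gives a basis, and hence a count without cancellation. We have not reduced that
count to a table like the one in Theorem \ref{table}. It would be useful to have
at least the analogue of Theorem \ref{exist} for $\ka\ne\la$.

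Expressions nonlinear in the curvature involve modules with more than two rows.
The triangularity argument applies to them unchanged, since (A), (B) and (C) hold
for every highest weight. What is missing is a choice of syllables for
$\Lambda^kT$, $k\ge3$, for which the diagonal blocks are invertible. Such a choice
would express the action of every tensor built from the curvature in terms of
the symbols of gradients, with no redundancy.

\end{document}
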